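# Resolution Lower Bounds Beyond $(3/2)^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every large $k$ there are unsatisfiable $k$-CNF formulas on $n$ variables that require general resolution refutations of size $1.537^n$. No restriction is placed on the depth or shape of the refutation. The previous best bound was $(3/2)^{(1-\epsilon)n}$, due to Beck and Impagliazzo [STOC'13]. We also show that $3/2$ is exactly the limit of arguments that combine a random restriction, or any other randomized adversary chosen independently of the refutation, with a union bound. We pass this limit by a dimension argument that uses the order of the lines. Whether the base can be taken arbitrarily close to $2$ remains open.

## 1 Introduction

In $k$-SAT we are given a CNF formula with $n$ variables and at most $k$ literals per clause, and must decide whether it is satisfiable. Trying all assignments takes about $2^n$ steps. Impagliazzo and Paturi [IP01] proposed that exponential time is necessary (ETH), and that the base of the exponential tends to $2$ as $k$ grows (Strong ETH). Recent preprints refute these hypotheses for general algorithms [Ope26, MP26]. For resolution, the proof system behind DPLL and clause-learning solvers, exponential lower bounds hold unconditionally [Urq87, CS88]. What is not known is the base of the exponential.

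This base is our subject. Every unsatisfiable formula has a resolution refutation of size $O(2^n)$, and one says that Strong ETH holds for a proof system if there are $k$-CNFs requiring size $2^{(1-\epsilon_k)n}$, where $\epsilon_k\to0$ as $k\to\infty$. The first result of this kind concerns tree-like proofs.

**Theorem 1.1 ([PI00]).** *There are unsatisfiable $k$-CNFs on $n$ variables that require tree-like resolution size $2^{(1-\epsilon_k)n}$, where $\epsilon_k\to 0$.*

Beck and Impagliazzo extended this to regular resolution. For general resolution they obtained a smaller base.

**Theorem 1.2 ([BI13]).** *There are unsatisfiable $k$-CNFs on $n$ variables that require regular resolution size $2^{(1-\epsilon_k)n}$, and ones that require general resolution size $(3/2)^{(1-\epsilon_k)n}$, where $\epsilon_k\to0$.*

They also proved a nearly maximal lower bound on width. We will use the following sharper form, due to Bonacina and Talebanfard.

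**Theorem 1.3 ([BT16]).** *For all large $k$ and all large enough $m$ there is an unsatisfiable $k$-CNF on $m$ variables that requires resolution width $(1-\tilde O(k^{-1/3}))m$.*

The base $2$ was later reached for refutations in which few variables are resolved more than once along any path [BT17], and for refutations of depth $n$, even with parities [EI25]. To our knowledge, the base $3/2$ for general resolution has not been improved. We improve it to
$$c:=\frac{1840}{1197}=1.53717\ldots$$

**Theorem 1.4.** *For all large $k$ and all large enough $n$ there is an unsatisfiable $k$-CNF on $n$ variables whose resolution refutations all have size at least $c^{(1-\epsilon_k)n}$, where $\epsilon_k=\tilde O(k^{-1/4})$. In particular, for large $k$ the size is at least $1.537^n$.*

This raises the exponent from $0.584\ldots n$ to $0.620\ldots n$. It falls short of Strong ETH for general resolution, which we do not prove. The theorem follows from a lifting statement that applies to every formula. Let $\Phi[\oplus_\ell]$ be the result of replacing each variable of $\Phi$ by the XOR of $\ell$ new variables.

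**Theorem 1.5.** *Let $\Phi$ be an unsatisfiable CNF on $m$ variables that requires resolution width $w$, and let $\ell\ge3$. Every resolution refutation of $\Phi[\oplus_\ell]$ has size at least $16^{-m}c^{\ell w}$.*

Our last result shows that the usual method cannot give any base above $3/2$. Call a set $\mathcal B$ of clauses a *bottleneck* for $F$ if every refutation of $F$, with weakening allowed, contains a member of $\mathcal B$. An *oblivious argument* exhibits a random bottleneck that contains each fixed clause with probability at most $p$, and concludes by a union bound that refutations have size at least $1/p$. The standard random restriction argument has this form, with $\mathcal B$ the set of clauses that stay wide. So do Haken's bottleneck counting [Hak85] and randomized adversaries in Pudlák's game [Pud00].

**Theorem 1.6.** *Let $F$ be any unsatisfiable $k$-CNF on $n$ variables. For every distribution on bottlenecks $\mathcal B$ for $F$ there is a clause $C$ with*
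$$\Pr[C\in\mathcal B]\ \ge\ \frac{(2/3)^n}{(2n+1)^k+2}.$$

We analyze refutations by viewing each clause as the subcube of assignments that falsify it. Random restrictions of XOR-substituted formulas are a standard tool (see e.g. [Ben09, BI13]). In this view they show that a random subcube $R$ meets some line of the refutation in essentially one point. Suppose each coordinate of $R$ is $0$, $1$ or free with probability $1/3$. Then every fixed subcube meets $R$ in exactly one point with probability $(2/3)^n$, which accounts for the base $3/2$.

To do better, we charge a line only for those $R$ that it is the *first* to meet, in a suitable sense. Suppose a line comes first at many of its points. Then we can attach to it a large space of polynomials in few variables, and such a space must contain polynomials of low degree. The order of the lines makes these spaces linearly independent, and there are only so many monomials of low degree. So few lines can come first at many of their points, and more lines are needed.

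The ingredients are classical. We use triangular independence [BF92] and leading monomials, as in algebraic proofs of the Sauer–Shelah lemma [ARS02]. Processing the lines of a proof in order is familiar from dag-like lifting [GGKS18].

## 2 Notation and Preliminaries

A *subcube* of $\{0,1\}^n$ is a nonempty set obtained by fixing some of the coordinates. We also regard it as a string in $\{0,1,*\}^n$. The set of coordinates that $C$ does not fix is $\mathrm{free}(C)$. For $i\in\mathrm{free}(C)$, the subcubes $C^{i=0}$ and $C^{i=1}$ are the *halves* of $C$ along $i$. We write $\langle x,T\rangle$ for the subcube that contains the point $x$ and has free set $T$.

We identify a clause with the subcube of assignments that falsify it. Thus its width is the number of fixed coordinates, weakening passes to a smaller subcube, and the empty clause is the whole cube. The clauses of a CNF are its *axioms*.

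**Definition 2.1.** A *derivation* from $F$ is a sequence of subcubes $C_1,\dots,C_s$, called *lines*, in which each $C_t$ satisfies one of the following:

1. it is contained in an axiom of $F$;
2. it is contained in an earlier line;
3. it has a free coordinate along which each half is contained in an earlier line.

The derivation is a *refutation* if $C_s$ is the whole cube. Its *size* is $s$, and its *width* is the largest width of a line.

This is resolution with weakening built in. It is standard that weakening changes neither the minimum size nor the minimum width of a refutation.

We need two simple propositions, both proved in the appendix. The first is a form of the Atserias–Dalmau characterization of width [AD08].

**Definition 2.2.** Suppose that every refutation of $\Phi$ has width at least $w$. A subcube is *closed* if it is contained in a line of some derivation from $\Phi$ of width less than $w$. Otherwise it is *open*.

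**Proposition 2.3.**

(a) *The whole cube is open, and a subcube that contains an open subcube is open.*

(b) *Let $A$ be open. Suppose that $A$ is contained in an axiom, or that both halves of $A$ along some coordinate are closed. Then $A$ fixes at least $w$ coordinates.*

Let $\Phi$ have $m$ variables. Divide $m\ell$ new coordinates into $m$ *blocks* of size $\ell$, and let $\pi:\{0,1\}^{m\ell}\to\{0,1\}^m$ compute the parity of each block. The image $\pi(R)$ of a subcube is a subcube. It fixes coordinate $j$ exactly when $R$ fixes all of block $j$, and in that case we say that $R$ *fixes the block*. The axioms of $\Phi[\oplus_\ell]$ are the maximal subcubes $R$ for which $\pi(R)$ is an axiom of $\Phi$. If $\Phi$ is an unsatisfiable $k$-CNF, then $\Phi[\oplus_\ell]$ is an unsatisfiable $k\ell$-CNF.

We call a subcube $R\subseteq\{0,1\}^{m\ell}$ open if $\pi(R)$ is open. The empty set is not open. Again, a subcube that contains an open subcube is open.

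The second proposition concerns linear spaces $V$ of real multilinear polynomials. Let $V^{\le j}$ be the subspace of polynomials of degree at most $j$. For a fixed $0<\mu<1$, define the *weight* of $V$ by
$$\mathrm{wt}(V):=(1-\mu)\sum_{j\ge0}\mu^j\dim V^{\le j}.$$

**Proposition 2.4.**

(a) *If $V_1,\dots,V_s$ are spaces of multilinear polynomials in the same $N$ variables and their sum is direct, then $\sum_t\mathrm{wt}(V_t)\le(1+\mu)^N$.*

(b) *If all polynomials in $V$ depend only on one set of $d$ variables, then $\mathrm{wt}(V)\ge\left(\frac{\mu}{1+\mu}\right)^d(\dim V)^2$.*

## 3 Hard XOR Formulas for General Resolution: Proof of Theorems 1.4 and 1.5

In this section a *random subcube* has independent coordinates. Each is free with probability $1/4$, and is fixed to $0$ or to $1$ with probability $3/8$ each.

### 3.1 Isolating Lists

The following notion retains all that we need from a refutation.

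**Definition 3.1 (Isolating Lists).** A *list* of length $s$ in $\{0,1\}^n$ is a sequence of subcubes $C_1,\dots,C_s$ together with a set $\Omega\subseteq\{0,1\}^n$. The list *isolates* a subcube $R$ if $R\cap C_t\cap\Omega\ne\emptyset$ for some $t$, and for the least such $t$ the set $R\cap C_t$ is a single point.

**Theorem 3.2 (Refutations Give Isolating Lists).** *Let $\Phi,m,w,\ell$ be as in Theorem 1.5, and suppose that $\Phi[\oplus_\ell]$ has a refutation of size $s$. Then for some $n\ge\ell w$ there is a list of length at most $s$ in $\{0,1\}^n$ that isolates a random subcube with probability at least $4^{-m}$.*

**Theorem 3.3 (Isolating Lists Are Long).** *If a list of length $s$ in $\{0,1\}^n$ isolates a random subcube with probability $\eta$, then $s\ge\eta^2c^n$.*

Together these give $s\ge16^{-m}c^{\ell w}$, which is Theorem 1.5.

To deduce Theorem 1.4, set $k_0=\lfloor k^{3/4}\rfloor$, $\ell=\lfloor k^{1/4}\rfloor$ and $m=\lfloor n/\ell\rfloor$. Theorem 1.3 gives an unsatisfiable $k_0$-CNF $\Phi$ on $m$ variables that requires width $(1-\zeta)m$, where $\zeta=\tilde O(k^{-1/4})$. Then $\Phi[\oplus_\ell]$ is an unsatisfiable $k$-CNF on at most $n$ variables, and we pad it with unused variables. For $n\ge\ell^2$ its refutations have size at least
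$$16^{-n/\ell}\,c^{(1-\zeta)(n-\ell)}\ \ge\ c^{(1-\zeta-O(1/\ell))n}.$$
This proves Theorem 1.4.

We turn to Theorem 3.2. Call a subcube of $\{0,1\}^{m\ell}$ *good* if it has a free coordinate in every block.

**Lemma 3.4.** *Let $C_1,\dots,C_s$ be a refutation of $\Phi[\oplus_\ell]$ and let $R$ be good. There is a $t$ for which $R\cap C_t$ is open. For the least such $t$, the subcube $R\cap C_t$ fixes at least $w$ blocks.*

*Proof.* The subcube $R\cap C_s=R$ is open, because $\pi(R)$ is the whole cube. Let $t$ be least and put $E=R\cap C_t$. By minimality, no open subcube of $R$ is contained in an earlier line. In particular, $C_t$ is not obtained by rule 2.

If $C_t$ is obtained by rule 1, then $\pi(E)$ is contained in an axiom of $\Phi$, and Proposition 2.3(b) applies.

Suppose $C_t$ is obtained by rule 3, along a coordinate $i$ in block $j$. If $R$ fixed $i$, then $E$ would lie in one half of $C_t$, and hence in an earlier line. So $i$ is free in $E$. Each half of $E$ along $i$ lies in an earlier line, so neither half is open. In particular $\pi(E^{i=0})\neq\pi(E)$, which means that $i$ is the only free coordinate of $E$ in block $j$. Therefore $\pi(E^{i=0})$ and $\pi(E^{i=1})$ are the two halves of $\pi(E)$ along $j$. Both are closed, and Proposition 2.3(b) applies again. ∎

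*Proof of Theorem 3.2.* Let $C_1,\dots,C_s$ be the refutation and let $R$ be a random subcube of $\{0,1\}^{m\ell}$. Since $\ell\ge3$, it is good with probability $(1-(3/4)^\ell)^m\ge2^{-m}$. For good $R$, let $t(R)$ be the least index from Lemma 3.4, and let $Q(R)$ be the set of blocks fixed by $R\cap C_{t(R)}$. There is a set $Q\subseteq[m]$ with $|Q|\ge w$ such that
$$\Pr[R\text{ is good and }Q(R)=Q]\ge4^{-m}.$$

Write each subcube as a product $C=C'\times C''$, where $C'$ is the part on the blocks in $Q$. The parts $R'$ and $R''$ are independent. So we can fix $R''=Z$ in such a way that the event above still has probability at least $4^{-m}$ over the random subcube $R'$.

We now define a list in $\{0,1\}^n$, where $n=\ell|Q|$. *Keep* an index $t$ if $C_t''\cap Z$ is nonempty and has a free coordinate in every block outside $Q$. The list consists of the subcubes $C_t'$ with kept indices, in their original order. Let $\Omega$ be the set of $x\in\{0,1\}^n$ for which $\{x\}\times\{0,1\}^{m\ell-n}$ is open. Openness depends only on the image under $\pi$, so for every kept $t$,
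$$x\in\Omega\iff\{x\}\times(C_t''\cap Z)\text{ is open}.\tag{1}$$

Suppose that $R=R'\times Z$ is good and $Q(R)=Q$. Put $t=t(R)$. The blocks fixed by $R\cap C_t$ are exactly those in $Q$. Hence $t$ is kept and $R'\cap C_t'$ is a single point, which lies in $\Omega$ by (1).

Suppose that some kept $u<t$ had a point $y\in R'\cap C_u'\cap\Omega$. Then $R\cap C_u$ would contain $\{y\}\times(C_u''\cap Z)$, which is open by (1). This contradicts the minimality of $t$. Thus the list isolates $R'$. ∎

### 3.2 Isolating Lists Are Long: Proof of Theorem 3.3

Fix a list $C_1,\dots,C_s,\Omega$ in $\{0,1\}^n$. Write $F_t=\mathrm{free}(C_t)$ and $d_t=|F_t|$. For $T\subseteq[n]\setminus F_t$ define
$$D_t(T):=\{x\in C_t\cap\Omega\ :\ \langle x,T\rangle\cap C_u\cap\Omega=\emptyset\text{ for all }u<t\}.$$
Below, sums over $t,T$ range over $t\in[s]$ and $T\subseteq[n]\setminus F_t$.

Suppose the list isolates $R$ at index $t$, with $R\cap C_t=\{x\}$. Then $T=\mathrm{free}(R)$ is disjoint from $F_t$, we have $R=\langle x,T\rangle$, and $x\in D_t(T)$. Consequently
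$$\eta\le\sum_{t,T}p(T)\,|D_t(T)|,\qquad\text{where }p(T):=\left(\tfrac14\right)^{|T|}\left(\tfrac38\right)^{n-|T|}.\tag{2}$$
A union bound would now use $|D_t(T)|\le2^{d_t}$. The next lemma limits how often these sets can be large.

**Lemma 3.5 (Rank Inequality).** *Let $0<\mu<1$. For every subcube $B$ with free set $U$,*
$$\sum_{t=1}^s\left(\frac{\mu}{1+\mu}\right)^{|U\cap F_t|}\,\bigl|D_t(U\setminus F_t)\cap B\bigr|^2\ \le\ (1+\mu)^{|U|}.$$

*Proof.* Identify real functions on $B$ with multilinear polynomials in the variables $z_i$, $i\in U$. Put $J_t=U\cap F_t$ and $E_t=D_t(U\setminus F_t)\cap B$. For $x\in E_t$ define
$$f_{t,x}(z):=\prod_{i\in J_t,\ x_i=1}z_i\ \prod_{i\in J_t,\ x_i=0}(1-z_i).$$
On $B$, this is the indicator function of the subcube $\langle x,U\setminus F_t\rangle$. It has three properties.

- We have $f_{t,x}(x)=1$.
- It vanishes at every other point of $E_t$. Indeed, points of $E_t$ lie in $B\cap C_t$, so they differ only on $J_t$.
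- It vanishes on $E_u$ for every $u<t$. Indeed, $E_u\subseteq C_u\cap\Omega$, and $\langle x,U\setminus F_t\rangle$ misses this set by the definition of $D_t$.

It follows that the $f_{t,x}$, taken over all $t$ and all $x\in E_t$, are linearly independent. To see this, consider a nontrivial linear combination and choose a nonzero coefficient whose index $(t,x)$ has the least $t$. The value of the combination at $x$ is that coefficient.

Let $V_t$ be the span of $\{f_{t,x}:x\in E_t\}$. The sum of the $V_t$ is direct, $\dim V_t=|E_t|$, and the polynomials in $V_t$ depend only on the variables in $J_t$. Proposition 2.4 gives
$$\sum_t\left(\frac{\mu}{1+\mu}\right)^{|J_t|}|E_t|^2\le\sum_t\mathrm{wt}(V_t)\le(1+\mu)^{|U|}.\qquad∎$$

Averaging over $B$ gives a second-moment bound to pair with (2).

**Lemma 3.6.** *Let $q_t(T):=\left(\frac27\right)^{|T|}\left(\frac5{14}\right)^{n-d_t-|T|}\left(\frac{45}{196}\right)^{d_t}$. Then*
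$$\sum_{t,T}q_t(T)\,|D_t(T)|^2\le\left(\frac{171}{161}\right)^n.$$

*Proof.* Apply Lemma 3.5 with $\mu=5/23$, so that $\mu/(1+\mu)=5/28$. Choose the coordinates of $B$ independently. Each is free with probability $2/7$, and is fixed to $0$ or to $1$ with probability $5/14$ each. The right-hand side of Lemma 3.5 has expectation
$$\left(1+\tfrac27\cdot\tfrac5{23}\right)^n=\left(\tfrac{171}{161}\right)^n.$$

For the left-hand side, fix $t$, a set $T\subseteq[n]\setminus F_t$ and a set $J\subseteq F_t$. Exactly $2^{d_t-|J|}$ subcubes $B$ with free set $T\cup J$ meet $C_t$. They are disjoint and they cover $C_t$, which contains $D_t(T)$. By Cauchy–Schwarz, summing over these $B$ gives
$$\sum_B|D_t(T)\cap B|^2\ge2^{-(d_t-|J|)}|D_t(T)|^2.$$
Each of these $B$ has probability $(2/7)^{|T|+|J|}(5/14)^{n-|T|-|J|}$, and its $t$-th term carries the factor $(5/28)^{|J|}$. So the triple $(t,T,J)$ contributes at least
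$$\left(\tfrac27\right)^{|T|}\left(\tfrac5{14}\right)^{n-d_t-|T|}\left(\tfrac5{98}\right)^{|J|}\left(\tfrac5{28}\right)^{d_t-|J|}|D_t(T)|^2$$
to the expectation. Since $\frac5{98}+\frac5{28}=\frac{45}{196}$, the sum over $J\subseteq F_t$ is $q_t(T)|D_t(T)|^2$. Summing over $t$ and $T$ proves the lemma. ∎

*Proof of Theorem 3.3.* By (2), Cauchy–Schwarz and Lemma 3.6,
$$\eta^2\le\left(\frac{171}{161}\right)^n\sum_{t,T}\frac{p(T)^2}{q_t(T)}.$$
We have
$$\frac{p(T)^2}{q_t(T)}=\left(\tfrac7{32}\right)^{|T|}\left(\tfrac{63}{160}\right)^{n-d_t-|T|}\left(\tfrac{49}{80}\right)^{d_t}.$$
Since $\frac7{32}+\frac{63}{160}=\frac{49}{80}$, the sum over $T$ equals $(49/80)^n$ for every $t$, whatever the value of $d_t$. Hence
$$\eta^2\le s\left(\frac{171}{161}\cdot\frac{49}{80}\right)^n=s\left(\frac{1197}{1840}\right)^n=s\,c^{-n}.\qquad∎$$

Theorem 3.3 also applies to decision lists whose queries are conjunctions of literals. We count the final default query as a term.

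**Corollary 3.7.** *Every decision list that computes the parity of $n$ bits has at least $c^n$ terms.*

*Proof.* Take $\Omega=\{0,1\}^n$. If $C_t$ is the first term to meet a subcube $R$, then the output is constant on $R\cap C_t$. For parity this forces $R\cap C_t$ to be a single point. So every subcube is isolated, and $\eta=1$. ∎

This connection also limits our approach. The parity of three bits is computed by listing the four even points and then the whole cube. Taking products of these five terms in lexicographic order gives a decision list for parity with $5^{n/3}$ terms when $3$ divides $n$. So the base in Theorem 3.3 cannot be raised above $5^{1/3}<1.71$.

## 4 The Limit of Oblivious Arguments: Proof of Theorem 1.6

We first note that oblivious arguments do reach the base $3/2$. Let each coordinate of $R$ be $0$, $1$ or free with probability $1/3$, and condition on $R$ being good. By Lemma 3.4, the clauses $C$ for which $R\cap C$ is nonempty and fixes at least $w$ blocks form a bottleneck for $\Phi[\oplus_\ell]$. A fixed clause belongs to it with probability at most
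$$2^m\,(2/3)^{\ell w}\,\bigl(1-(2/3)^\ell\bigr)^{-m}.$$
With the parameters of Section 3.1 this is $(2/3)^{(1-\epsilon_k)n}$, where $\epsilon_k\to0$.

For the converse we find weights on clauses, of small total, under which every bottleneck is heavy. The construction is based on forced variables, in the spirit of the satisfiability coding lemma [PPZ99].

**Lemma 4.1.** *There are weights $y(C)\ge0$ on the subcubes of $\{0,1\}^n$, of total at most $((2n+1)^k+2)(3/2)^n$, with the following property. Every bottleneck $\mathcal B$ for an unsatisfiable $k$-CNF on $n$ variables satisfies $\sum_{C\in\mathcal B}y(C)\ge1$.*

The lemma implies Theorem 1.6, because for a random bottleneck
$$1\le\mathbb E\sum_{C\in\mathcal B}y(C)\le\Bigl(\max_C\Pr[C\in\mathcal B]\Bigr)\sum_Cy(C).$$

*Proof of Lemma 4.1.* Let $N(C)$ be the number of subcubes from which $C$ can be obtained by fixing at most $k$ coordinates. Define
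$$y(C):=2^{-n}N(C)+\sum_{i=0}^{n-1}2^{-i}\cdot\mathbf 1[C\text{ fixes no coordinate larger than }i].$$
The total weight is at most $(2n+1)^k(3/2)^n+\sum_{i<n}(3/2)^i$, which is within the claimed bound.

Fix a formula $F$ and a bottleneck $\mathcal B$ for it. Call a subcube *live* if it is not contained in a line of any derivation from $F$ that avoids $\mathcal B$. The whole cube is live, and a subcube of a non-live subcube is non-live.

Call a live subcube a *dead end* if it is contained in an axiom, or if both of its halves along some coordinate are non-live. Every dead end belongs to $\mathcal B$. Otherwise we could append it to a derivation that avoids $\mathcal B$, and it would not be live.

We now describe a random process that keeps its current subcube $C$ live and always ends at a dead end. It starts with the whole cube. In round $i=1,\dots,n$ it acts as follows.

1. If $C$ is a dead end, output $C$ and stop.
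2. If both halves of $C$ along $i$ are live, move to one of them uniformly at random.
3. Otherwise exactly one half $C^{i=b_i}$ is live. Move to it with probability $1/2$, and leave $C$ unchanged with probability $1/2$.

Suppose all $n$ rounds are completed. Every free coordinate $i$ of $C$ was left free in step 3, so $C^{i=1-b_i}$ is non-live. Let $x\in C$ be the point with $x_i=b_i$ on all free coordinates. Since $F$ is unsatisfiable, $x$ lies in some axiom $A$.

At most $k$ coordinates are fixed in $A$ and free in $C$. Fix them to their values in $x$, one at a time, and stop as soon as the current subcube is a dead end. Each of these steps preserves liveness, because the current subcube is not a dead end and the opposite half is non-live. If we do not stop earlier, we reach a live subcube of $A$, which is a dead end. Output the dead end that was reached.

In round $i$ the two possible outcomes differ in coordinate $i$, and later rounds leave that coordinate alone. So any given subcube is the state after $i$ rounds with probability at most $2^{-i}$, and such a state fixes no coordinate larger than $i$. The output is either the state after some $i<n$ rounds, or is obtained from the state after $n$ rounds by fixing at most $k$ coordinates. Therefore each $C$ is output with probability at most $y(C)$. The output always lies in $\mathcal B$, so $\sum_{C\in\mathcal B}y(C)\ge1$. ∎

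## A Remaining Proofs from Section 2

*Proof of Proposition 2.3.* If the whole cube were closed, it would be a line of a derivation of width less than $w$. That would give a refutation of width less than $w$. A subcube of a closed subcube is closed by definition. This proves (a).

For (b), suppose that $A$ fixes fewer than $w$ coordinates. If $A$ is contained in an axiom, then $A$ alone is a derivation of width less than $w$. If both halves of $A$ along some coordinate are closed, concatenate the two derivations that witness this and append $A$ by rule 3. In both cases $A$ is closed, a contradiction. ∎

*Proof of Proposition 2.4.* Identify multilinear monomials with sets of variables, and order them by degree, breaking ties arbitrarily. By Gaussian elimination, $V$ has a basis whose leading monomials are distinct. Let $M$ be the set of these monomials. A linear combination of basis elements has the largest degree among the elements it uses, so $\dim V^{\le j}=|\{S\in M:|S|\le j\}|$. Summing the geometric series gives
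$$\mathrm{wt}(V)=\sum_{S\in M}\mu^{|S|}.$$

For (a), let $V=V_1\oplus\dots\oplus V_s$. Then $\sum_t\dim V_t^{\le j}\le\dim V^{\le j}$ for every $j$. Hence
$$\sum_t\mathrm{wt}(V_t)\le\mathrm{wt}(V)\le\sum_{S\subseteq[N]}\mu^{|S|}=(1+\mu)^N.$$

For (b), the members of $M$ are distinct subsets of a set of size $d$. By Cauchy–Schwarz,
$$(\dim V)^2=|M|^2\le\Bigl(\sum_{S\in M}\mu^{|S|}\Bigr)\Bigl(\sum_{S\in M}\mu^{-|S|}\Bigr)\le\mathrm{wt}(V)\left(1+\frac1\mu\right)^d.\qquad∎$$
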